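\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bone}{\mathbf 1}
\newcommand{\W}{\mathbf W}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Weak reflection principle for multidimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine all smooth domains in $\RR^d$ for which the law of a Brownian motion killed at the boundary can be recovered from the law of the free process by placing an image of the payoff outside the domain. This property, known as the weak reflection principle, requires no symmetry of the domain, and Bayraktar and Nadtochiy raised the problem of establishing it in higher dimensions. We prove that a bounded domain with $C^1$ boundary has this property if and only if it is an ellipsoid. The only unbounded $C^1$ examples are half-spaces, slabs, elliptic paraboloids, and cylinders over ellipsoids and elliptic paraboloids. Without any smoothness, the property forces the domain to be convex. As applications, we find all smooth barriers that admit exact static hedging in the multi-asset Black--Scholes model, we show that basket barriers are not among them, and we characterize ellipsoids by the continuation of their Dirichlet eigenfunctions.
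\end{abstract}

\section{Introduction}

\subsection{Classical reflection principle and the method of images}

Let $B^x$ be a standard Brownian motion in $\RR^d$, started from $x$, and let $\tau$ be its exit time from an open set $D$. Suppose first that $D$ is a half-space, and write $y^*$ for the mirror image of $y$ in $\partial D$. If $h$ is bounded and vanishes outside $D$, then $g(y)=h(y^*)$ vanishes in $D$ and satisfies
\begin{equation}\label{eq:ws}
\EE h(B^x_t)=\EE g(B^x_t)\qquad\text{for all } x\in\partial D,\ t>0.
\end{equation}
By the strong Markov property, the paths that leave $D$ before time $t$ contribute nothing to the expectation of $(h-g)(B^x_t)$. On the remaining paths, $g(B^x_t)=0$. Therefore,
\begin{equation}\label{eq:rp}
\EE\bigl(h(B^x_t)\bone_{\{\tau>t\}}\bigr)=\EE (h-g)(B^x_t)\qquad\text{for all } x\in D,\ t>0.
\end{equation}
This identity has three familiar uses.
\begin{itemize}
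\item In probability, it gives the joint law of $B^x_t$ and $\bone_{\{\tau>t\}}$ in terms of the law of $B^x_t$ alone.
\item In finance, it provides a \emph{static hedge}. A knock-out option with payoff $h$ is replicated by holding the European option with payoff $h-g$, which is worthless at the moment when the barrier is hit.
\item In the theory of heat conduction, it is the \emph{method of images}. The Dirichlet problem in $D$ is replaced by an initial value problem in the whole space.
\end{itemize}

\subsection{Weak reflection principle}

The passage from (\ref{eq:ws}) to (\ref{eq:rp}) does not use the formula $g(y)=h(y^*)$. Any function $g$ that vanishes in $D$ and satisfies (\ref{eq:ws}) would do. Bayraktar and Nadtochiy \cite{BN} call the correspondence $h\mapsto g$ a \emph{weak symmetry mapping}, and they call the resulting method the \emph{weak reflection principle}. On the real line, the weak notion is far more flexible than the classical one: it is available for large classes of diffusions and L\'evy processes that have no symmetry at all. The paper \cite{BN} ends with the problem of establishing weak symmetry with respect to the boundaries of domains in higher dimensions.

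We solve this problem for Brownian motion and domains with $C^1$ boundary, in every dimension. \emph{We show in Theorem~\ref{th:main} that such a domain admits a weak symmetry mapping if and only if it has the form $\{q>0\}$, where $q$ is a concave polynomial of degree at most two. In particular, a bounded $C^1$ domain admits one if and only if it is an ellipsoid.} The test functions $h$ are smooth and compactly supported, and the image $g$ is subject to no condition other than the existence of the expectations in (\ref{eq:ws}).

The proof of necessity is based on the common zeros, in $\CC^d$, of the functions $x\mapsto\EE(h-g)(B^x_t)$. Using complex values of time, we show that a real line through $D$ meets this set only at real points. This already implies that $D$ is convex. Next, we show that a real sheet of zeros other than $\partial D$ would act as a mirror, and that a single reflection in this mirror would imitate a finite number of billiard reflections in $D$. This does happen in a rectangle, but it is impossible if $\partial D$ is smooth and curved. Thus, a line through $D$ meets the complexified boundary at most twice, and the boundary is a quadric. For sufficiency, we continue the Dirichlet eigenfunctions of an ellipsoid along the family of confocal ellipsoids, and we find an energy that decreases along this family. The resulting bound is uniform enough to cover the unbounded domains as well.

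\subsection{Prior results}

In dimension one, the weak symmetry mapping is due to Carr and Nadtochiy \cite{CN} for diffusions, and to Bayraktar and Nadtochiy \cite{BN} for spectrally negative L\'evy processes with a Gaussian component. Imamura \cite{Im} constructs it for nearest-neighbor Markov chains in a half-space of $\mathbb Z^d$, and points out the difficulty of the multidimensional problem. In continuous space, the exact multidimensional hedges known to us come from mirror symmetries; cf. \cite{MS,IT}. The basic statement is as follows.

\begin{proposition}[cf. Keller \cite{Ke}, Gessel and Zeilberger \cite{GZ}, Imamura and Takagi \cite{IT}]\label{pr:groups}
Let $D$ be a chamber of a discrete group $\mathcal G$ generated by reflections of $\RR^d$, and let $h\in C_c^\infty(D)$. Then \eqref{eq:ws} holds with $h-g=\sum_{w\in\mathcal G}\det(w)\,h\circ w$.
\end{proposition}

A related question arises in scattering theory. The exact form of the inside--outside duality of Doron and Smilansky \cite{DS} requires the Dirichlet eigenfunctions of $D$ to extend to bounded solutions of the Helmholtz equation in the whole space. This duality is known for discs, ellipses and rectangles, by separation of variables, and Eckmann and Pillet \cite{EP} give planar domains for which it fails. Polytopes whose first eigenfunction extends analytically are classified in \cite{Ro}. Finally, (\ref{eq:ws}) says that $h-g$ has zero mean over every sphere centered on $\partial D$. For bounded $D$ and $h\neq0$, this prevents $g$ from being integrable \cite{ABK}, so the results on spherical means of compactly supported functions, such as \cite{AQ}, do not apply to our problem.

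Several of our tools are borrowed. The pairing of singularities at mirror points is used by Agranovsky and Quinto \cite{AQ}, and the complexification of a common nodal set by Bourgain and Rudnick \cite{BR}. The heat kernel at a complex point is the kernel of the FBI transform of microlocal analysis. The real zero condition in Lemma~\ref{le:p} is the one studied, for polynomials, by Helton and Vinnikov \cite{HV}. The operators in the proof of Lemma~\ref{le:ell} quantize the classical integrals associated with confocal quadrics (cf. \cite{Mo,To}), and the energy used there is a matrix form of Sonin's function \cite[Section 7.31]{Sz}.

Section~\ref{ss:form} gives the precise definitions. Section~\ref{ss:est} collects the lemmas, most of which are proved in Appendix~A. The main results are stated in Section~\ref{ss:main} and proved in Appendix~B. Section~\ref{se:ex} contains examples and the application to barrier options, and Section~\ref{se:sum} lists the questions that remain open.

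\section{Weak symmetry of domains in $\RR^d$}

\subsection{Problem formulation}\label{ss:form}

For $T\in(0,\infty)$, let $\mathcal B_T$ be the Banach space of measurable functions on $\RR^d$ with
\[
\|f\|_T=\int_{\RR^d}|f(y)|\,e^{-|y|^2/(2T)}\,dy<\infty .
\]
For $f\in\mathcal B_T$, we set
\begin{equation}\label{eq:P}
P_tf(z)=(2\pi t)^{-d/2}\int_{\RR^d}\exp\Bigl(-\frac1{2t}\sum_{j=1}^d(z_j-y_j)^2\Bigr)f(y)\,dy .
\end{equation}
This function is holomorphic in $(t,z)$, for $z\in\CC^d$ and for $t$ in the disc $\{\Re(1/t)>1/T\}$. For $0<t<T$, we have $P_tf(x)=\EE f(B^x_t)$ on $\RR^d$, $\partial_tP_tf=\frac12\Delta P_tf$, and $|P_tf(z)|\le Ce^{C|z|^2}$ with $C=C(t,f)$. As $t\downarrow0$, $P_tf$ converges to $f$ in $L^1_{\rm loc}$ and at the points of continuity of $f$.

The first assumption excludes slits and punctures.

\begin{ass}\label{as:D}
The set $D\subsetneq\RR^d$ is nonempty, open and connected, and it coincides with the interior of its closure.
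\end{ass}

We say that $D$ is \emph{weakly symmetric up to time $T$} if, for every $h\in C_c^\infty(D)$, there exists $g\in\mathcal B_T$ such that
\begin{equation}\label{eq:def}
g=0\ \text{ a.e. in } D,\qquad \EE h(B^x_t)=\EE g(B^x_t)\quad\text{for all } x\in\partial D,\ 0<t<T .
\end{equation}
We say that $D$ is \emph{weakly symmetric} if, for every such $h$, one function $g$ serves for all $T$.

\begin{ass}\label{as:W}
The domain $D$ is weakly symmetric up to some time $T>0$.
\end{ass}

\begin{ass}\label{as:C}
Near each boundary point, $D$ is the region on one side of a $C^1$ hypersurface.
\end{ass}

Under Assumption~\ref{as:C}, we denote by $\nu(b)$ the inward unit normal at $b\in\partial D$.

\subsection{A priori estimates}\label{ss:est}

The definition contains no quantitative information about $g$. The first lemma shows that such information is automatic.

\begin{lemma}\label{le:basic}
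Let Assumptions~\ref{as:D} and~\ref{as:W} hold. Then the function $g=\W h$ in \eqref{eq:def} is unique and depends linearly on $h$. The function $G_h=h-\W h$ is smooth, and
\begin{equation}\label{eq:killed}
P_tG_h(x)=\EE\bigl(h(B^x_t)\bone_{\{\tau>t\}}\bigr),\qquad x\in D,\ 0<t<T .
\end{equation}
For every compact $K\subset D$ and every $k\ge0$, there exists $m$ such that, on the functions $h$ supported in $K$, the map $h\mapsto G_h$ is continuous from the $C^m$ norm into both $\mathcal B_T$ and $C^k_{\rm loc}(\RR^d)$.
\end{lemma}

We extend $h\mapsto G_h$ to complex-valued $h$ by linearity, and we introduce the analytic set
\[
V=\{z\in\CC^d:\ P_tG_h(z)=0\ \text{ for all } h\in C_c^\infty(D),\ 0<t<T\}.
\]
It contains $\partial D$. It does not meet $D$, because $P_tG_h\to h$ in $D$ as $t\downarrow 0$. The next lemma is the source of all the rigidity that follows.

\begin{lemma}\label{le:real}
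Let Assumptions~\ref{as:D} and~\ref{as:W} hold. If $x\in D$, $\eta\in\RR^d$, $\zeta\in\CC$ and $x+\zeta\eta\in V$, then $\zeta$ is real.
\end{lemma}

\begin{proof}
Suppose not. Replacing $(\zeta,\eta)$ by $(-\zeta,-\eta)$ if necessary, we may assume that $\Im\zeta>0$. Put $\alpha=i\bar\zeta$, so that $\Re\alpha>0$ and $\alpha\zeta=i|\zeta|^2$. By analyticity in $t$, we have $P_tG_h(x+\zeta\eta)=0$ when $1/(2t)=\kappa\alpha$ and $\kappa>0$ is large. Expanding the square in (\ref{eq:P}) and dropping a nonzero factor, we obtain
\begin{equation}\label{eq:fbi}
\int_{\RR^d}\exp\bigl(-\kappa\alpha|y-x|^2+2i\kappa|\zeta|^2\,\eta\cdot(y-x)\bigr)G_h(y)\,dy=0 ,
\end{equation}
for all $h\in C_c^\infty(D)$. Fix $\chi\in C_c^\infty(D)$ equal to one near $x$, and take
\[
h(y)=\chi(y)\exp\bigl(-2i\kappa|\zeta|^2\,\eta\cdot(y-x)\bigr).
\]
Since $G_h=h$ in $D$, the integral over $D$ in (\ref{eq:fbi}) equals $(\pi/(\kappa\alpha))^{d/2}+O(e^{-c\kappa})$, with some $c>0$, as $\kappa\to\infty$. By Lemma~\ref{le:basic}, $\|G_h\|_T=O(\kappa^m)$. Hence, the integral over the complement of $D$ is bounded in absolute value by
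\[
\|G_h\|_T\,\sup_{y\notin D}\exp\bigl(|y|^2/(2T)-\kappa|y-x|^2\Re\alpha\bigr)=O(\kappa^me^{-c\kappa}).
\]
For large $\kappa$, these two estimates contradict (\ref{eq:fbi}).
\end{proof}

\begin{lemma}\label{le:p}
Let Assumptions~\ref{as:D} and~\ref{as:W} hold. Then $D$ is convex, and there exists an entire function $p$ of finite order on $\CC^d$, real on $\RR^d$, such that:
\begin{itemize}
\item[(i)] $p>0$ in $D$ and $p=0$ on $\partial D$;
\item[(ii)] $p$ divides $P_tG_h$, for all $h\in C^\infty_c(D)$ and $0<t<T$;
\item[(iii)] for all $x\in D$ and $\eta\in\RR^d$, the function $\zeta\mapsto p(x+\zeta\eta)$ has only real zeros.
\end{itemize}
\end{lemma}

We fix such a function $p$ and write
\[
Z=\{x\in\RR^d:\ p(x)=0\},\qquad Z'=Z\setminus\partial D .
\]
Notice that $Z'\cap\overline D=\emptyset$. The following two lemmas describe the local geometry of $Z$.

\begin{lemma}\label{le:reg}
Let Assumptions~\ref{as:D} and~\ref{as:W} hold, with $d\ge2$. Let $y\in Z$, and let $n$ be a unit vector. Suppose that, for every $\eta$ with $\eta\cdot n>0$, the number $p(y+s\eta)$ is nonzero for all small $s>0$, with a sign independent of $\eta$. Then $\nabla p(y)$ is a nonzero multiple of $n$.
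\end{lemma}

A \emph{ray} is a map $\gamma(s)=x+s\xi$, $s\in\RR$, with $|\xi|=1$. If $\gamma$ crosses a hypersurface transversally at time $s_0$, at a point with unit normal $n$, its \emph{mirror ray} is the ray that passes through the same point at the same time, with velocity $\xi-2(\xi\cdot n)n$. A \emph{billiard trajectory} in a convex $C^1$ domain $D$ follows a ray that meets $D$, and switches to the mirror ray each time it reaches $\partial D$. By convexity, all of its reflections are transversal.

\begin{lemma}\label{le:geom}
Let Assumptions~\ref{as:D}--\ref{as:C} hold, with $d\ge2$, and suppose that $D$ contains no line. Then $\nabla p\ne0$ on $\partial D$, the set $Z'$ is closed, and $\partial D$ is a real analytic hypersurface with positive principal curvatures. A billiard trajectory has finitely many reflections in each bounded time interval, and hence it is defined for all $s\in\RR$.
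\end{lemma}

The next lemma says that a reflection in $Z'$, which takes place outside $D$, must be reproduced exactly by the billiard inside $D$.

\begin{lemma}\label{le:mirror}
Let the assumptions of Lemma~\ref{le:geom} hold. Let $y\in Z'$ satisfy $\nabla p(y)\ne0$, let $\gamma$ be a ray that crosses $Z'$ transversally at $y$, and let $\gamma^*$ be its mirror ray. If both rays meet $D$, then there exists a billiard trajectory $\beta$ in $D$ such that $\beta(s)=\gamma(s)$ whenever $\gamma(s)\in D$, and $\beta(s)=\gamma^*(s)$ whenever $\gamma^*(s)\in D$.
\end{lemma}

We now turn to the estimates needed for the existence of $\W$. For a bounded domain $D$, we denote by $(\phi_k)$ a real orthonormal basis of $L^2(D)$ consisting of Dirichlet eigenfunctions, with $-\Delta\phi_k=\lambda_k\phi_k$.

\begin{lemma}\label{le:ell}
Let $D=\{q>0\}$ be an ellipsoid, with $q$ a quadratic polynomial. Then every $\phi_k$ extends to a real analytic solution of $-\Delta\phi_k=\lambda_k\phi_k$ in $\RR^d$. For every $x\notin D$, there exists $b\in\partial D$, with $|\nabla q(b)|\le|\nabla q(x)|$, such that, for all eigenvalues $\lambda$,
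\begin{equation}\label{eq:ell}
\sum_{k:\,\lambda_k=\lambda}\phi_k(x)^2\le\frac{4|\nabla q(b)|^2}{(\Delta q)^2}\sum_{k:\,\lambda_k=\lambda}|\nabla\phi_k(b)|^2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{le:sum}
In the setting of Lemma~\ref{le:ell}, put $\rho(x)=\min\bigl(|\nabla q(x)|,\max_{\partial D}|\nabla q|\bigr)/|\Delta q|$. There exists a constant $c_d$, depending only on $d$, such that
\begin{equation}\label{eq:sum}
\sum_k(1+\lambda_k)^{-2d}\phi_k(x)^2\le c_d^2\,(1+\rho(x))^2,\qquad x\in\RR^d .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in D$, the sum $\sum_ke^{-\lambda_kt}\phi_k(x)^2$ is the diagonal value of the killed transition density at time $2t$, so it does not exceed $(4\pi t)^{-d/2}$. Comparison with the supporting half-space at $b\in\partial D$ gives, for small $\varepsilon>0$,
\[
\sum_ke^{-\lambda_kt}\phi_k(b+\varepsilon\nu(b))^2\le(4\pi t)^{-d/2}\bigl(1-e^{-\varepsilon^2/t}\bigr).
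\]
Dividing by $\varepsilon^2$ and using Fatou's lemma, we get $\sum_ke^{-\lambda_kt}|\nabla\phi_k(b)|^2\le(4\pi t)^{-d/2}t^{-1}$. Together with (\ref{eq:ell}), this yields
\[
\sum_ke^{-\lambda_kt}\phi_k(x)^2\le(4\pi t)^{-d/2}\bigl(1+4\rho(x)^2/t\bigr),\qquad x\in\RR^d .
\]
It remains to integrate against $t^{2d-1}e^{-t}\,dt/\Gamma(2d)$ over $(0,\infty)$.
\end{proof}

\subsection{Main results}\label{ss:main}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:D} and~\ref{as:C} hold. Then the following are equivalent.
\begin{itemize}
\item[(a)] $D$ is weakly symmetric.
\item[(b)] $D$ is weakly symmetric up to some time $T>0$.
\item[(c)] $D=\{q>0\}$, for a concave polynomial $q$ of degree at most two.
\end{itemize}
In this case, for every $h\in C_c^\infty(D)$, the image $g=\W h$ is unique and smooth, and the reflection principle \eqref{eq:rp} holds. If $q$ is not affine, then
\begin{equation}\label{eq:bound}
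|h(x)-\W h(x)|\le c_d\Bigl(1+\frac{|\nabla q(x)|}{|\Delta q|}\Bigr)\bigl\|(1-\Delta)^dh\bigr\|_{L^2},\qquad x\in\RR^d .
\end{equation}
If $D$ is an ellipsoid, then $\W h$ is bounded, and it is given by the uniformly convergent series
\begin{equation}\label{eq:series}
\W h=h-\sum_k\langle h,\phi_k\rangle_{L^2(D)}\,\phi_k ,
\end{equation}
with the eigenfunctions continued as in Lemma~\ref{le:ell}.
\end{theorem}

\begin{remark}
Up to an affine change of variables, the domains in (c) are
\[
\{x_1^2+\dots+x_k^2<1\},\quad 1\le k\le d,\qquad\text{and}\qquad\{x_1^2+\dots+x_k^2<x_d\},\quad 0\le k\le d-1 .
\]
Recall also that a convex domain has $C^1$ boundary as soon as it has only one supporting hyperplane at each boundary point. Thus, by Lemma~\ref{le:p}, any other weakly symmetric domain satisfying Assumption~\ref{as:D} is convex and has a corner.
\end{remark}

The theorem has the following spectral counterpart. Both results are proved in Appendix~B.

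\begin{cor}\label{co:eig}
A bounded domain with $C^1$ boundary is an ellipsoid if and only if there exists $C>0$ such that every $\phi_k$ extends to a solution of $-\Delta\phi_k=\lambda_k\phi_k$ in $\RR^d$ satisfying
\[
|\phi_k(x)|\le C(1+\lambda_k)^Ce^{C|x|},\qquad x\in\RR^d .
\]
\end{cor}

\section{Examples and implementation}\label{se:ex}

Consider the Black--Scholes model with $d$ assets, in which the vector of logarithmic prices has the risk-neutral dynamics
\[
X_t=x+\mu t+\Sigma B^0_t ,
\]
with $\mu\in\RR^d$ and an invertible matrix $\Sigma$. Deterministic discounting plays no role in what follows. Let $x\in D$, and let $\tau$ now be the exit time of $X$ from $D$. A \emph{static hedge} of the knock-out option with payoff function $h$ and maturity $T$ is a Borel function $G$ such that $\EE|G(X_T)|<\infty$ and
\begin{equation}\label{eq:hedge}
\EE\bigl(G(X_T)\mid\mathcal F_{\tau\wedge T}\bigr)=h(X_T)\bone_{\{\tau>T\}}\quad\text{a.s.}
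\end{equation}

\begin{cor}\label{co:hedge}
Let Assumptions~\ref{as:D} and~\ref{as:C} hold, and fix $x\in D$, $T$, $\mu$ and $\Sigma$. Every $h\in C_c^\infty(D)$ has a static hedge if and only if $D=\{q>0\}$ for a concave polynomial $q$ of degree at most two.
\end{cor}

\begin{proof}
The condition on $D$ is affine invariant, so we may assume that $x=0$ and $\Sigma=I$. Write $\tilde f(y)=e^{\mu\cdot y}f(y)$. Then
\[
\EE f(y+\mu t+B^0_t)=e^{-\mu\cdot y-|\mu|^2t/2}P_t\tilde f(y).
\]
In particular, $G(X_T)$ is integrable if and only if $\tilde G\in\mathcal B_T$. Since $\PP(\tau=T)=0$, equation (\ref{eq:hedge}) says that $G(X_T)=h(X_T)$ a.s. on $\{\tau>T\}$, and that $P_{T-\tau}\tilde G(X_\tau)=0$ a.s. on $\{\tau<T\}$. The killed transition density is positive in $D$, so the first condition means that $\tilde G=\tilde h$ a.e. in $D$. Given $(t,b)\in(0,T)\times\partial D$, there is a continuous path from $x$ that stays in $D$ before time $t$ and crosses $\partial D$ at $b$ at time $t$. By the support theorem, $(t,b)$ lies in the support of the law of $(\tau,X_\tau)$. By continuity, the second condition therefore means that $P_t\tilde G=0$ on $\partial D$ for all $0<t<T$. Thus, static hedges exist for all $h$ if and only if condition (b) of Theorem~\ref{th:main} holds.
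\end{proof}

The answer does not depend on the drifts, the volatilities or the correlations. For example, consider an option that is knocked out when the value of a basket reaches a level $H$. It corresponds to
\[
D=\Bigl\{x:\ \sum_{j=1}^dw_je^{x_j}<H\Bigr\},\qquad w_j>0,\quad d\ge2 .
\]
This domain is smooth and convex. It contains a translate of the negative orthant, so a concave polynomial of degree at most two that is positive on $D$ must be affine. As $D$ is not a half-space, \emph{there are smooth compactly supported payoffs that have no static hedge under a basket barrier}, even if European options with arbitrary payoffs on all $d$ assets are available. Theorem~\ref{th:main} also excludes the exterior of a ball, and the convex region bounded by one sheet of a two-sheeted hyperboloid.

For an ellipsoid, the hedge can be computed by truncating (\ref{eq:series}). We return to the standard Brownian motion and put $G_h^\Lambda=\sum_{\lambda_k\le\Lambda}\langle h,\phi_k\rangle\phi_k$. The price of this payoff is exactly zero on the barrier, at all times. By (\ref{eq:sum}) and the Cauchy--Schwarz inequality, for every integer $j\ge0$,
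\[
\sup_{\RR^d}|G_h-G_h^\Lambda|\le c_d\,(1+\sup\rho)\,(1+\Lambda)^{-j}\bigl\|(1-\Delta)^{d+j}h\bigr\|_{L^2}.
\]
Outside $D$, the eigenfunctions are obtained from their normal derivatives on $\partial D$ by solving the linear ordinary differential equation (\ref{eq:ode}) below. If $h$ is only square integrable, for example an indicator function, (\ref{eq:sum}) shows that
\[
G_h^\Lambda=(1-\Delta)^d\sum_{\lambda_k\le\Lambda}(1+\lambda_k)^{-d}\langle h,\phi_k\rangle\phi_k
\]
converges to a tempered distribution. Then (\ref{eq:rp}) holds with the right-hand side understood, as in \cite{BN}, as the action of this distribution on the density of $B^x_t$.

\section{Summary and extensions}\label{se:sum}

We have found all $C^1$ domains in which the weak reflection principle holds for Brownian motion. Relaxing the classical symmetry to the weak one adds the ellipsoids and their unbounded limits to the half-spaces and slabs, and it adds nothing else. Since the image is bounded for an ellipsoid, (\ref{eq:ws}) remains valid there, with the same $g$, after any independent time change. If the time change is continuous, so does (\ref{eq:rp}); cf. \cite[Remark 1]{BN}.

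Three questions are left open. First, we have not classified the weakly symmetric domains with corners. They are restricted by Lemma~\ref{le:p}, and they include the chambers of Proposition~\ref{pr:groups} as well as the halves of an ellipsoid cut along a hyperplane of symmetry (extend $h$ as an odd function and use the uniqueness of $\W h$). Second, we do not know whether the bound in Corollary~\ref{co:eig} can be omitted. Third, our proofs rely on the analyticity of the Gaussian kernel, and they do not cover multidimensional diffusions with state-dependent coefficients.

\appendix
\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{le:basic}]
Let $G=h-g$, with $g$ as in (\ref{eq:def}). If $h\neq0$ and $t$ is small, then $P_tG$ is a nonzero analytic function vanishing on $\partial D$. Hence, $\partial D$ is Lebesgue null, and $\PP(\tau=t)\le\PP(B^x_t\in\partial D)=0$. For arbitrary $h$, $x\in D$ and $t<T$, the strong Markov property now gives
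\[
P_tG(x)=\EE\bigl(G(B^x_t)\bone_{\{\tau>t\}}\bigr)+\EE\bigl(P_{t-\tau}G(B^x_\tau)\bone_{\{\tau<t\}}\bigr)=\EE\bigl(h(B^x_t)\bone_{\{\tau>t\}}\bigr).
\]
Thus, $h$ determines $P_tG$ in $D$, and, by analyticity, in $\RR^d$. Letting $t\downarrow0$, we see that $h$ determines $G$. Linearity follows.

The conditions (\ref{eq:def}) are preserved when $h$ converges in the Fr\'echet space of smooth functions supported in $K$ and $g$ converges in $\mathcal B_T$. By the closed graph theorem, $\|G_h\|_T\le C\|h\|_{C^{m_0}}$ on this space, for some $C$ and $m_0$. By It\^o's formula and (\ref{eq:killed}),
\[
P_tG_{\Delta h}=2\partial_tP_tG_h=\Delta P_tG_h
\]
in $D$, and hence in $\RR^d$. Letting $t\downarrow0$, we obtain $\Delta G_h=G_{\Delta h}$ in the sense of distributions. Therefore, $\|\Delta^jG_h\|_T\le C_j\|h\|_{C^{m_0+2j}}$ for all $j$. If $2j>k+d$, interior elliptic regularity bounds the $C^k$ norm of $G_h$ on a ball by the $L^1$ norms of $G_h$ and $\Delta^jG_h$ on a larger ball. This proves the remaining assertions, with $m=m_0+2j$.
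\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:p}]
Write $V=V_1\cup V_2$, where $V_1$ is the union of the irreducible components of codimension one and $V_2$ is the union of the other components. We claim that $\partial D\subset V_1$. Otherwise, some real ball $U$ centered on $\partial D$ misses $V_1$. The closed real analytic set $V_2\cap\RR^d$ has dimension at most $d-2$, so $U\setminus V_2$ is connected. It does not meet $\partial D$. But, by Assumption~\ref{as:D}, it contains points of $D$ and points outside $\overline D$, which is impossible.

We use the following consequence of the Lelong--Stoll construction of canonical functions \cite[Chapter 3]{LG}: an analytic hypersurface in $\CC^d$ that is contained in the zero set of a nonzero entire function of finite order is itself the zero divisor, with multiplicity one, of an entire function of finite order. Let $p$ be such a function for $V_1$. Since $V_1$ is invariant under conjugation, $\overline{p(\bar z)}=p(z)e^{f(z)}$, where $f$ is a polynomial, purely imaginary on $\RR^d$. Replacing $p$ by $\pm pe^{f/2}$, we make $p$ real on $\RR^d$ and positive in $D$. Then (i) and (ii) hold by construction, and (iii) follows from Lemma~\ref{le:real}.

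By (iii), $1/p$ is holomorphic in the tube $D+i\RR^d$. By Bochner's theorem \cite[Theorem 2.5.10]{HoC}, a function holomorphic in a tube with connected open base extends to the convex hull of the tube. Hence, $p$ has no zeros in the convex hull of $D$. This hull is connected, contains $D$ and misses $\partial D$, so it equals $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:reg}]
Let $Q$ be the lowest nonzero homogeneous term in the Taylor series of $p$ at $y$, and let $k\ge1$ be its degree. Up to a sign, $Q\ge0$ on the half-space $\{\eta\cdot n>0\}$. It suffices to show that $k=1$. If $k$ is even, then $Q\ge0$ everywhere. If $k$ is odd, then $Q$ vanishes on $n^\perp$, and $Q(\eta)/(\eta\cdot n)$ is a nonnegative polynomial. Thus, if $k\ge2$, then $Q$ has a nonconstant, nonnegative, homogeneous factor $Q_1$.

Fix a real $h\ne0$, and expand $P_tG_h(y+\eta)=\sum_jU_j(t,\eta)$, with $U_j$ homogeneous of degree $j$ in $\eta$. Let $l$ be the least index for which $U_l$ does not vanish identically. The heat equation gives $\Delta U_l=2\partial_tU_{l-2}=0$. Fix $t$ such that $U=U_l(t,\cdot)\ne0$. By Lemma~\ref{le:p}(ii), $Q$ divides $U$. Hence, $U=Q_1Q_2$, with a real polynomial $Q_2\neq0$ of degree less than $l$. We conclude by the argument of Brelot and Choquet \cite{BC}. A homogeneous harmonic polynomial is orthogonal, on the unit sphere, to all polynomials of lower degree. Therefore, $0=\int UQ_2=\int Q_1Q_2^2>0$, a contradiction.
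\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:geom}]
Lemma~\ref{le:reg} applies at every $b\in\partial D$, with $n=\nu(b)$. Hence, $\nabla p(b)=|\nabla p(b)|\nu(b)\ne0$. In a suitable neighborhood of $b$, the set $\{p>0\}$ is connected, meets $D$ and misses $\partial D$, so it coincides with $D$ there. It follows that $\partial D$ is analytic and relatively open in $Z$. In particular, $Z'$ is closed.

Let $\xi$ be a unit tangent vector at $b$. If $p(b+s\xi)$ vanished for all $s$, this line would lie in $\partial D$, which is open and closed in $Z$. By convexity, $D$ would contain a line. Thus, $p(b+s\xi)=cs^k+O(s^{k+1})$, with $c\ne0$ and $k\ge2$. As $\varepsilon\downarrow0$,
\[
\varepsilon^{-k}p\bigl(b+\varepsilon^k\nu(b)+\varepsilon\zeta\xi\bigr)\longrightarrow|\nabla p(b)|+c\zeta^k ,
\]
locally uniformly in $\zeta\in\CC$. By Lemma~\ref{le:p}(iii) and Hurwitz's theorem, the limit has only real zeros. This forces $k=2$ and $c<0$. Hence, the Hessian of $p$ is negative definite on the tangent space, and the principal curvatures are positive.

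The last assertion is standard (cf. \cite{Ha}), but we include the argument. Suppose that a trajectory has consecutive reflection points $b_1,b_2,\dots$, with summable chord lengths $\ell_j=|b_{j+1}-b_j|$. Then $b_j$ converges to some $b\in\partial D$. Put $v_j=(b_{j+1}-b_j)/\ell_j$, $f_j(s)=p(b_j+sv_j)$ and $J_j=f_j'(0)>0$. We have $f_j(0)=f_j(\ell_j)=0$, and the law of reflection gives $J_{j+1}=-f_j'(\ell_j)$. By Taylor's formula,
\[
J_j=-\tfrac12f_j''(0)\ell_j+O(\ell_j^2),\qquad J_{j+1}=J_j+O(\ell_j^2).
\]
The first relation shows that $J_j\to0$. Thus, $v_j$ is asymptotically tangent to $\partial D$ at $b$, and $-f_j''(0)$ is eventually bounded below by a positive constant. Consequently, $\ell_j=O(J_j)$, and $J_{j+1}\ge(1-C\ell_j)J_j$ for large $j$. Since $\sum\ell_j<\infty$, this contradicts $J_j\to0$. The same argument applies backward in time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:mirror}]
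Let $w\in C^2(\RR\times\RR^d)$ solve the wave equation $\partial_s^2w=\Delta w$. We call a ray $s\mapsto x+s\xi$ \emph{singular} if $(s,x+s\xi;-1,\xi)$ belongs to the wave front set $\WF(w)$. We use three standard facts about the propagation of singularities; see \cite[Sections 8.3, 23.1 and 24.2]{Ho}.
\begin{itemize}
\item[(W1)] The condition above does not depend on $s$.
\item[(W2)] If $w(s_0,\cdot)=G$ and $\partial_sw(s_0,\cdot)=0$, then the ray is singular if and only if $(x+s_0\xi,\xi)\in\WF(G)$.
\item[(W3)] If $w$ vanishes on $\RR\times\Gamma$, where $\Gamma$ is a piece of a smooth hypersurface, then a ray crossing $\Gamma$ transversally is singular if and only if its mirror ray is singular.
\end{itemize}
The last fact is the theorem on transversal reflection for the Dirichlet problem, applied to the restriction of $w$ to one side of $\Gamma$ and combined with (W1).

For $h\in C_c^\infty(D)$ and $z\in Z$, we have $P_tG_h(z)=0$ for all $0<t<T$. By the uniqueness of the Laplace transform, $G_h$ has zero mean over every sphere centered at $z$. The Kirchhoff and Poisson formulas then show that the solution of the wave equation in $\RR\times\RR^d$, with Cauchy data $(G_h,0)$ at any given time, vanishes on $\RR\times Z$.

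Choose $s_0$ such that $x_0=\gamma(s_0)\in D$, let $\xi_0$ be the velocity of $\gamma$, and let $K\subset D$ be a closed ball centered at $x_0$. Take $m$ from Lemma~\ref{le:basic}, with $k=d+3$. There exists a complex-valued $h\in C^m$, supported in the interior of $K$, such that
\[
\WF(h)=\{(x_0,r\xi_0):\ r>0\}.
\]
Indeed, a distribution with this wave front set exists by \cite[Theorem 8.1.4]{Ho}; we cut it off near $x_0$, apply a high power of $(1-\Delta)^{-1}$, and cut it off again. Let $h_j$ be mollifications of $h$, converging to $h$ in $C^m$. By Lemma~\ref{le:basic}, $G_{h_j}$ converges in $C^{d+3}_{\rm loc}$ to a function $G$, which equals $h$ in $D$. By the local energy estimates and the Sobolev embedding, the corresponding waves converge in $C^2_{\rm loc}$. The limit $w$ has Cauchy data $(G,0)$ at time $s_0$, and it vanishes on $\RR\times Z$.

By (W2), $\gamma$ is singular for $w$. By (W3), applied at $y$, so is $\gamma^*$. Let $\beta$ be the billiard trajectory that coincides with $\gamma^*$ while $\gamma^*$ is in $D$. By Lemma~\ref{le:geom} and (W3), applied on $\partial D$, every segment of $\beta$ lies on a singular ray.

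Consider $\beta$ at time $s_0$. Suppose that $b=\beta(s_0)\in\partial D$. The Cauchy data of $w$ vanish in $D$ near $b$, and $w=0$ on $\RR\times\partial D$. By the local energy inequality, $w$ vanishes in the open set $\{(s,x):x\in D,\ |x-b|+|s-s_0|<\varepsilon\}$, for some $\varepsilon>0$. The trajectory enters this set immediately after time $s_0$, along a singular ray, which is impossible. Hence, $\beta(s_0)\in D$. By (W2), $(\beta(s_0),\beta'(s_0))\in\WF(h)$, that is, $\beta(s_0)=x_0$ and $\beta'(s_0)=\xi_0$. Thus, $\beta$ coincides with $\gamma$ while $\gamma$ is in $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:ell}]
After a rigid motion and a multiplication of $q$ by a positive constant, $q(x)=1-x\cdot A^{-1}x$, with $A=\operatorname{diag}(a_1,\dots,a_d)$ and $a=\min_ja_j>0$. For $\theta>-a$, we put
\[
A_\theta=A+\theta I,\qquad\delta_\theta=\det A_\theta,\qquad y_\theta=A_\theta^{-1}x,\qquad q_\theta=1-x\cdot y_\theta,
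\]
\[
M_\theta=q_\theta A_\theta^{-1}+y_\theta y_\theta^{\top},\qquad R_\theta u=-\delta_\theta\dv(M_\theta\nabla u).
\]
Fix an eigenvalue $\lambda$, and let $E$ be its eigenspace. The elements of $E$ are analytic in $D$ and smooth on $\overline D$.

\emph{Step} 1. We show that $R_\theta$ maps $E$ into itself. By Lagrange's identity, and because the rotation fields are divergence free,
\[
\dv(M_\theta\nabla)=\sum_j\frac{\partial_j^2}{a_j+\theta}-\sum_{j<k}\frac{(x_j\partial_k-x_k\partial_j)^2}{(a_j+\theta)(a_k+\theta)} .
\]
Hence, $R_\theta$ commutes with $\Delta$. To check the boundary condition, notice that $y_0-y_\theta=\theta A_\theta^{-1}y_0$ and $q_\theta-q=\theta\,y_\theta\cdot y_0$. Since $\nabla q_\theta=-2y_\theta$, these identities give
\[
\theta M_\theta\nabla q=q_\theta\nabla q-q\nabla q_\theta,\qquad\theta\dv(M_\theta\nabla q)=q_\theta\Delta q-q\Delta q_\theta .
\]
Write $u\in E$ as $u=qv$, with $v$ smooth on $\overline D$. On $\partial D$, we obtain
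\begin{align*}
\theta\dv(M_\theta\nabla u)&=2\theta M_\theta\nabla q\cdot\nabla v+\theta v\dv(M_\theta\nabla q)\\
&=q_\theta(2\nabla q\cdot\nabla v+v\Delta q)=q_\theta\Delta u=-\lambda q_\theta u=0 .
\end{align*}
Thus, $R_\theta u\in E$ for $\theta\ne0$ and, by continuity, for $\theta=0$.

\emph{Step} 2. Let $\Phi$ be the column vector of those $\phi_k$ that belong to $E$. By Step 1, $R_\theta\Phi=\mathbf R(\theta)\Phi$, where $\mathbf R(\theta)$ is the symmetric matrix with entries $\int_D\delta_\theta M_\theta\nabla\phi_j\cdot\nabla\phi_k\,dx$. We show that $\mathbf R$ is nondecreasing on $[0,\infty)$, and that
\begin{equation}\label{eq:R0}
\mathbf R(0)\ge\tfrac14\delta_0(\tr A^{-1})^2\,I .
\end{equation}
For $x\in D$, the matrix $A-xx^\top$ has positive eigenvalues $c_1,\dots,c_d$. By the Sherman--Morrison formula, $\delta_\theta M_\theta$ is the adjugate of $A-xx^\top+\theta I$. Therefore, in an orthonormal basis independent of $\theta$, it is diagonal, with entries $\prod_{k\ne j}(c_k+\theta)$. This proves the monotonicity. Next, for $u\in E$, integration by parts gives
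\[
(\tr A^{-1})\int_Du^2=-2\int_Du\,(y_0\cdot\nabla u)\le2\Bigl(\int_Du^2\Bigr)^{1/2}\Bigl(\int_D(y_0\cdot\nabla u)^2\Bigr)^{1/2}.
\]
Since $M_0\ge y_0y_0^\top$ in $D$, inequality (\ref{eq:R0}) follows.

\emph{Step} 3. For a unit vector $\omega$, consider the curve $x(\theta)=A_\theta^{1/2}\omega$, and denote the operator $2\sqrt{\delta_\theta}\,d/d\theta$ by a prime. Along the curve, $q_\theta=0$ and $y_\theta=A_\theta^{-1/2}\omega$. Hence, for a smooth function $u$, we have $u(x(\theta))'=\sqrt{\delta_\theta}\;y_\theta\cdot\nabla u$ and
\[
u(x(\theta))''=\delta_\theta\Bigl(y_\theta\cdot(\nabla^2u)y_\theta+\bigl((\tr A_\theta^{-1})y_\theta-A_\theta^{-1}y_\theta\bigr)\cdot\nabla u\Bigr).
\]
Since $\dv M_\theta=(\tr A_\theta^{-1})y_\theta-A_\theta^{-1}y_\theta$, the right-hand side equals $-(R_\theta u)(x(\theta))$. The curve lies in $\overline D$ for $-a<\theta\le0$. Therefore, on this interval, $F(\theta,\omega)=\Phi(A_\theta^{1/2}\omega)$ satisfies
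\begin{equation}\label{eq:ode}
F''+\mathbf R(\theta)F=0 .
\end{equation}
The coefficients of this linear equation are analytic on $(-a,\infty)$ and independent of $\omega$, and the Cauchy data at any $\theta\in(-a,0)$ are analytic in $\omega$. Solving the equation, we extend $F$ to an analytic function on $(-a,\infty)\times S^{d-1}$.

For $x\ne0$, we have $\partial_\theta q_\theta(x)=|y_\theta|^2>0$, and $q_\theta(x)\to1$ as $\theta\to\infty$. Hence, $(\theta,\omega)\mapsto A_\theta^{1/2}\omega$ is an analytic diffeomorphism onto an open set containing $\RR^d\setminus D$, and the latter set corresponds to $\theta\ge0$. Thus, $F$ defines an analytic extension of $\Phi$ to $\RR^d$. By the identity theorem, $-\Delta\Phi=\lambda\Phi$ everywhere.

\emph{Step} 4. For $\theta\ge0$, equation (\ref{eq:ode}) and Step 2 give
\[
\bigl(|F|^2+F'\cdot\mathbf R^{-1}F'\bigr)'=-(\mathbf R^{-1}F')\cdot\mathbf R'\,(\mathbf R^{-1}F')\le0 .
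\]
Let $x=A_\theta^{1/2}\omega$, with $\theta\ge0$, and let $b=A^{1/2}\omega$. At $\theta=0$, we have $F=0$ and $F'=\sqrt{\delta_0}\,(A^{-1}b\cdot\nabla)\Phi(b)$. Using (\ref{eq:R0}), we conclude that
\[
|\Phi(x)|^2\le\frac{4|A^{-1}b|^2}{(\tr A^{-1})^2}\sum_{k:\,\lambda_k=\lambda}|\nabla\phi_k(b)|^2 .
\]
This is (\ref{eq:ell}), because $\nabla q(b)=-2A^{-1}b$ and $\Delta q=-2\tr A^{-1}$. Finally, $|b_j|\le|x_j|$ for all $j$, so $|\nabla q(b)|\le|\nabla q(x)|$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It is clear that (a) implies (b). Under (a), the uniqueness and smoothness of $\W h$, as well as (\ref{eq:rp}), are given by Lemma~\ref{le:basic}. The rest of the proof has five steps. In Step 1, we deduce (a), (\ref{eq:bound}) and (\ref{eq:series}) from (c). In the other steps, we assume (b). Step 2 reduces the problem to domains that contain no line. Steps 3 and 4 show that $Z'$ is then empty, for bounded and unbounded $D$, respectively. Step 5 constructs $q$.

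\medskip
\emph{Step} 1. If $q$ is affine, then $D$ is a half-space, and the classical reflection applies. Suppose next that $D$ is an ellipsoid. For $h\in C_c^\infty(D)$, we have
\[
\sum_k(1+\lambda_k)^{2d}\langle h,\phi_k\rangle^2=\|(1-\Delta)^dh\|_{L^2}^2 .
\]
By Lemma~\ref{le:sum} and the Cauchy--Schwarz inequality, $G=\sum_k\langle h,\phi_k\rangle\phi_k$ converges uniformly on $\RR^d$. The sum is bounded, it equals $h$ in $D$, and $|G|$ does not exceed the right-hand side of (\ref{eq:bound}). Each $\phi_k$ is a bounded solution of $-\Delta\phi_k=\lambda_k\phi_k$ in $\RR^d$, so $P_t\phi_k=e^{-\lambda_kt/2}\phi_k$ by It\^o's formula. Hence, $P_tG=0$ on $\partial D$ for all $t>0$, and $g=h-G$ is the required image.

Now let $q$ be any concave quadratic polynomial that is not affine, so that $\Delta q<0$. Put $q_j=q-|x|^2/j$. For large $j$, the sets $D_j=\{q_j>0\}$ are ellipsoids that contain the support of $h$, and they increase to $D$. Let $G_j$ be the function constructed above for $D_j$. By (\ref{eq:bound}), the functions $G_j/(1+|x|)$ are uniformly bounded. Along a subsequence, they converge weak-$*$ in $L^\infty$ to a function $G/(1+|x|)$. Then $G=h$ a.e. in $D$, and $|G|$ is bounded a.e. by the right-hand side of (\ref{eq:bound}). Given $b\in\partial D$, the segment joining $b$ to a fixed point of $D$ meets $\partial D_j$ at a point $b_j$, and $b_j\to b$. The Gaussian kernels centered at $b_j$ converge in $L^1((1+|x|)\,dx)$. Therefore, $P_tG(b)=\lim_jP_tG_j(b_j)=0$, and again $g=h-G$ is the required image.

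\medskip
\emph{Step} 2. From now on, we assume (b). By Lemma~\ref{le:p}, $D$ is convex. After a rotation, $D=D_1\times\RR^k$, where $D_1\subset\RR^{d-k}$ contains no line. Suppose that $k\ge1$. We claim that $D_1$ also satisfies (b).

Let $h_1\in C_c^\infty(D_1)$. Take $0\le\chi\in C_c^\infty(\RR^k)$, with $\chi(0)=1$, and put $h(x',x'')=h_1(x')\chi(x'')$. By (\ref{eq:killed}) and the independence of the components of $B$,
\[
P_tG_h(x',x'')\,P_t\chi(0)=P_tG_h(x',0)\,P_t\chi(x'')
\]
in $D$. By analyticity, this identity holds in $\RR^d$. Letting $t\downarrow0$, we get $G_h(x',x'')=G_h(x',0)\chi(x'')$. Since $P_t\chi>0$, the function $h_1-G_h(\cdot,0)$ satisfies (\ref{eq:def}) for $D_1$ and $h_1$, which proves the claim.

It suffices to prove (c) for $D_1$. Moreover, (c) is obvious for an interval or a half-line. Hence, we may assume that $d\ge2$ and that $D$ contains no line, so that Lemmas~\ref{le:geom} and~\ref{le:mirror} apply.

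In the next two steps, we use the following observation. Let $x\in\overline D$, and let $y$ be a point of $Z'$ nearest to $x$. Intersect the open ball of radius $|x-y|$ about $x$ with a small ball about $y$ that misses $\overline D$. The intersection is convex and contains no zeros of $p$. By Lemma~\ref{le:reg},
\begin{equation}\label{eq:nearest}
\nabla p(y)\ \text{ is a nonzero multiple of }\ n=\frac{x-y}{|x-y|}.
\end{equation}

\medskip
\emph{Step} 3. Suppose that $D$ is bounded and $Z'\ne\emptyset$. Fix $x\in D$, and take $y$ and $n$ as in (\ref{eq:nearest}). The set
\[
\mathcal C=\{(z-y)/|z-y|:\ z\in D\}
\]
is an open connected subset of the unit sphere, and it contains $n$. For $\xi\in\mathcal C$, consider the billiard trajectory that coincides with $s\mapsto y+s\xi$ while this ray is in $D$, and trace it backward in time. That is, put $v_0=\xi$, let $b_1$ be the point at which the ray enters $D$, and, for $j\ge1$, put
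\begin{equation}\label{eq:vj}
v_j=v_{j-1}-2\bigl(v_{j-1}\cdot\nu(b_j)\bigr)\nu(b_j),
\end{equation}
with $b_{j+1}$ the other endpoint of the chord through $b_j$ parallel to $v_j$. The boundary is analytic and all intersections are transversal. Hence, $b_j$ and $v_j$ are real analytic functions of $\xi\in\mathcal C$.

Put $\xi^*=\xi-2(\xi\cdot n)n$. If $\xi$ is close to $n$, the mirror ray $y+s\xi^*$ also meets $D$, and it does so at negative times. By Lemma~\ref{le:mirror}, for each such $\xi$ there exists $j\ge1$ such that $v_j(\xi)=\xi^*$. By Baire's theorem, a single $j$ serves on a nonempty open set. By analyticity,
\begin{equation}\label{eq:all}
v_j(\xi)=\xi-2(\xi\cdot n)n\qquad\text{for all }\xi\in\mathcal C .
\end{equation}

Now let $\xi\in\mathcal C$ tend to a point $\xi_0\in\partial\mathcal C$. The line $y+\RR\xi_0$ is tangent to $\partial D$. By strict convexity, it meets $\overline D$ at a single point $b$. By compactness, $b_1\to b$. Then (\ref{eq:vj}) gives $v_1\to\xi_0$. Thus, the line through $b_1$ and $b_2$ converges to the same tangent line, and $b_2\to b$. Repeating this argument, we obtain $v_j\to\xi_0$. In view of (\ref{eq:all}), this means that $\xi_0\cdot n=0$.

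We have shown that the open hemisphere centered at $n$ contains no boundary point of $\mathcal C$. Therefore, it is contained in $\mathcal C$. Since $d\ge2$, the closure of $\mathcal C$ contains a pair of antipodal points. Then $y$ lies between two points of $\overline D$, which contradicts $y\notin\overline D$. Hence, $Z'=\emptyset$.

\medskip
\emph{Step} 4. Suppose that $D$ is unbounded and $Z'\ne\emptyset$. The recession cone of $\overline D$ is nontrivial and contains no line. Thus, the convex hull of its unit vectors does not contain the origin. Normalizing the point of this hull nearest to the origin, we obtain a unit recession vector $e$ that has a positive inner product with every nonzero recession vector. Consequently, $e\cdot x\to+\infty$ as $x\to\infty$ in $\overline D$. In addition, $e\cdot\nu\ge0$ on $\partial D$. A reflection adds a positive multiple of $\nu$ to the velocity, so
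\begin{equation}\label{eq:mono}
e\cdot\beta'(s)\ \text{ is nondecreasing along every billiard trajectory }\beta .
\end{equation}

The function $|x-y|+\frac14e\cdot x$ attains its minimum over $\overline D\times Z'$ at some point $(x,y)$. Then $y$ is a point of $Z'$ nearest to $x$, and (\ref{eq:nearest}) holds. Put $r=|x-y|>0$. The gradient in $x$ of the minimized function is $n+e/4$, and its length is at least $3/4$. Hence, $x\in\partial D$, and $n+e/4=c\nu$, where $\nu=\nu(x)$ and $c\ge3/4$. In particular, $n\cdot\nu\ge1/2$, and the tangential components of $n$ and $e$ at $x$ satisfy $n_{\rm tan}=-e_{\rm tan}/4$. Therefore, the vector $v=n-2(n\cdot\nu)\nu$ satisfies
\begin{equation}\label{eq:ev}
e\cdot v=-\tfrac14|e_{\rm tan}|^2-(n\cdot\nu)(e\cdot\nu)<0 .
\end{equation}

The ray $y+sn$ enters $D$ through $x$ at time $r$. Its mirror ray at $y$, which is $y-sn$, leaves $D$ through $x$ at time $-r$. By Lemma~\ref{le:mirror}, one billiard trajectory follows both rays. Its velocity is $-v$ just after time $-r$, and $v$ just before time $r$. By (\ref{eq:mono}), $-e\cdot v\le e\cdot v$, which contradicts (\ref{eq:ev}). Hence, $Z'=\emptyset$.

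\medskip
\emph{Step} 5. We now know that $Z=\partial D$. Move the origin into $D$. For $\xi\in\RR^d$, define the continuous functions
\[
r_+(\xi)=\inf\{r>0:\ \xi/r\in D\}\ge0,\qquad r_-(\xi)=-r_+(-\xi)\le0 .
\]
By Lemma~\ref{le:p}(iii), all zeros of $\zeta\mapsto p(\zeta\xi)$ are real. Since $Z=\partial D$, they are the reciprocals of those numbers $r_\pm(\xi)$ that are nonzero. They are simple, because $\nabla p\neq0$ on $\partial D$ and the intersections are transversal. Let $N\ge1$ be an integer larger than the order of $p$. By Hadamard's factorization theorem,
\[
p(\zeta\xi)=e^{Q_\xi(\zeta)}\bigl(1-r_+(\xi)\zeta\bigr)\bigl(1-r_-(\xi)\zeta\bigr),
\]
where $Q_\xi$ is a polynomial of degree less than $N$. The coefficient of $\zeta^k$ in the Taylor series of $\log p(\zeta\xi)$ is a homogeneous polynomial of degree $k$ in $\xi$. Thus,
\[
\sigma_k=r_+^k+r_-^k\ \text{ is a polynomial in $\xi$, for every } k\ge N .
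\]

Put $e_1=r_++r_-$ and $e_2=r_+r_-$. Recall that a rational function which satisfies a monic equation with polynomial coefficients is itself a polynomial. For $k\ge N$, the function $e_2^k=(\sigma_k^2-\sigma_{2k})/2$ is a polynomial. Hence, $e_2$ either vanishes identically or equals the rational function $e_2^{N+1}/e_2^N$ on a dense set. In both cases, by continuity, $e_2$ is a polynomial. Next, fix an even $k>N$. Then $\sigma_k\not\equiv0$, since $D\ne\RR^d$, and the identity
\[
e_1\sigma_k=\sigma_{k+1}+e_2\sigma_{k-1}
\]
shows that $e_1$ is rational. By Newton's identities, $\sigma_k$ is a monic polynomial in $e_1$ with coefficients in $\mathbb Z[e_2]$. Hence, $e_1$ is a polynomial as well.

By homogeneity, $e_1$ is a linear form and $e_2$ is a quadratic form. Moreover, $e_2\le0$. Therefore,
\[
q=1-e_1+e_2=(1-r_+)(1-r_-)
\]
is a concave polynomial of degree at most two. Since $1-r_-\ge1$, we have $\{q>0\}=\{r_+<1\}=D$. This proves (c).
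\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:eig}]
For an ellipsoid, Lemmas~\ref{le:ell} and~\ref{le:sum} give the extensions, with $\sup|\phi_k|\le C(1+\lambda_k)^d$. Conversely, suppose that the extensions exist and satisfy the stated bound. They vanish on $\partial D$, and $P_t\phi_k=e^{-\lambda_kt/2}\phi_k$, by It\^o's formula and the exponential bound. For $h\in C_c^\infty(D)$, the coefficients $\langle h,\phi_k\rangle$ decay faster than any power of $\lambda_k$, and $\lambda_k\ge ck^{2/d}$. Hence, $G=\sum_k\langle h,\phi_k\rangle\phi_k$ converges absolutely, and its partial sums are dominated by a multiple of $e^{C|x|}$. It follows that $G=h$ in $D$ and $P_tG=0$ on $\partial D$, for all $t>0$. Thus, $D$ is weakly symmetric, and Theorem~\ref{th:main} shows that it is an ellipsoid.
\end{proof}

\end{document}
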